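# Stable domain walls without sources in five-dimensional higher order gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Randall–Sundrum scenario can be realized in five dimensions with no cosmological constant, no brane tension and no matter fields. The known walls of this kind, built from Euler densities, need at least six dimensions. We truncate the Euler densities at second order in the Weyl tensor, which lets them act in lower dimensions, and derive the junction conditions for arbitrary linear fluctuations of a thin wall. From these we obtain a necessary and sufficient condition for the absence of ghosts and tachyons. Stable sourceless walls exist in every dimension $D\ge5$, and the de Sitter ones need no tuning of the couplings. Quadratic theories have no such walls, and for cubic theories we find the exact region of couplings in which they occur. On the flat wall in $D=5$, four-dimensional Einstein gravity is recovered at large distances.

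---

Terms of higher order in the curvature can support a thin domain wall on their own, which the Einstein–Hilbert term cannot do. For the Euler densities [1] this was shown by Meissner and Olechowski [2]. They found that the flat Randall–Sundrum wall [3] can solve the equations of motion when both the bulk and the brane cosmological constants vanish. In [4] they solved the equation for transverse traceless fluctuations and obtained a necessary condition for stability.

These solutions have three limitations. First, they need a term at least cubic in the curvature. The cubic Euler density vanishes for $D=5$. For $D=6$ it is a total derivative, which is kept in [2] by an appeal to the conformal anomaly, so with finite couplings one needs $D\ge7$. The wall is therefore never four-dimensional. Second, the couplings must be tuned. Third, the stability condition of [4] is not sufficient, as we will see.

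In this paper we address these three points. We call a wall *sourceless* if the action contains no cosmological constant, no brane term and no matter. We call it *stable* if the bulk graviton has a nonzero kinetic term and the linear spectrum contains no ghost and no tachyon. We consider reflection symmetric walls with a flat or de Sitter world volume and a warp factor that decreases away from the wall. The fluctuations are not assumed to have any symmetry.

We prove that stable sourceless walls of both kinds exist for every $D\ge5$, the de Sitter ones on an open set of couplings. The lowest possible order in the curvature is three, and at this order we find all of them. For $D=5,6$ the lagrangian is not of the Lovelock type, and our statements concern the background and its linear fluctuations only.

We write the curvature two-form as

$$
\mathcal R^{ab}=C^{ab}+\tfrac12\,(e^a\wedge U^b-e^b\wedge U^a),\qquad
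U_{MN}=\frac{2}{D-2}\Big(R_{MN}-\frac{R\,g_{MN}}{2(D-1)}\Big),
\tag{1}
$$

where $C^{ab}$ is the Weyl two-form and $U^a=U^a{}_be^b$. A product of such forms will mean the wedge product with all Lorentz indices antisymmetrized. Then $e$, $U$, $C$ and $\mathcal R$ commute, and (1) reads $\mathcal R=C+eU$. Square brackets denote contraction of $D$ Lorentz indices with $\epsilon_{a_1\cdots a_D}$.

The $n$-th Euler density is proportional to $[\mathcal R^ne^{D-2n}]$ and requires $2n\le D$. The first three terms of its expansion in $C$,

$$
\mathbf J^{(n)}=\sum_{j=0}^{2}\binom nj\,\big[C^jU^{n-j}e^{D-n-j}\big],
\tag{2}
$$

make sense in the larger range $n\le D-2$.

Let us vary (2). With $\mathcal D$ the torsion-free exterior covariant derivative, we have $\delta C=\mathcal D\delta\omega-U\delta e-e\,\delta U$. The terms with $\delta U$ cancel between neighbouring values of $j$, because $(n-j)\binom nj=(j+1)\binom n{j+1}$. Only one term, proportional to $C^2$, is left. The terms with $\delta\omega$ are $n[\Theta\,\mathcal D\delta\omega]$, where

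$$
\Theta=U^{n-1}e^{D-n-1}+(n-1)\,CU^{n-2}e^{D-n-2}.
$$

After integration by parts they involve

$$
\mathcal D\Theta=(n-1)\,\mathcal D(eU+C)\,U^{n-2}e^{D-n-2}+(n-1)(n-2)\,\mathcal DU\,C\,U^{n-3}e^{D-n-2}.
$$

The first term vanishes by the Bianchi identity. The second is quadratic in the Weyl tensor, since the Cotton form $\mathcal DU$ is proportional to the divergence of $C$. Finally, the coefficient of $[U^ne^{D-n-1}\delta e]$ is $(D-n)-n$, and that of $[CU^{n-1}e^{D-n-2}\delta e]$ is $n(D-n-1)-n(n-1)$. Hence

$$
\delta\!\int\mathbf J^{(n)}=(D-2n)\int[\mathcal E_n\,\delta e]+O(C^2),\qquad
\mathcal E_n=U^ne^{D-n-1}+n\,CU^{n-1}e^{D-n-2}.
\tag{3}
$$

Here $O(C^2)$ stands for terms at least quadratic in $C$ and its derivatives. They contribute neither to the equations for a conformally flat metric nor to the linearized equations around it.

In units with $8\pi G_D=1$ we take the action

$$
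S=\frac1{2(D-3)!}\sum_n\frac{(-1)^{n-1}p_n}{D-2n}\int\mathbf J^{(n)},\qquad P(x)=\sum_np_nx^n,
\tag{4}
$$

where $1\le n\le D-2$, $n\ne D/2$ and $p_1=1$. There is no term with $n=0$. Any terms at least cubic in $C$ may be added without changing what follows. In particular, our results cover all Lovelock theories without a cosmological constant, and for them the $p_n$ are those of [2] up to a common factor.

For $D=5$ the lagrangian is

$$
2\mathcal L=R-\tfrac12\,p_2\,I^{(2)}-\tfrac32\,p_3\,Z,
\tag{5}
$$

where $I^{(2)}$ is the Gauss–Bonnet combination and

$$
\begin{aligned}
Z={}&\tfrac23\big((\mathrm{Tr}\,U)^3-3\,\mathrm{Tr}\,U\,\mathrm{Tr}\,U^2+2\,\mathrm{Tr}\,U^3\big)+2\,C_{MNPQ}U^{MP}U^{NQ}\\
&+C_{MNPQ}C^{MNPQ}\,\mathrm{Tr}\,U-4\,C_{MPQR}C_N{}^{PQR}U^{MN}.
\end{aligned}
$$

Up to a term cubic in $C$, this is the quasi-topological density of [5,6].

Let us now turn to domain walls. We put $d=D-1$ and use Gaussian coordinates attached to the wall,

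$$
ds^2=dy^2+a(y)^2\big(\hat g_{\mu\nu}+h_{\mu\nu}(x^\rho,y)\big)dx^\mu dx^\nu ,\qquad a(0)=1.
\tag{6}
$$

The metric $\hat g$ has constant sectional curvature $k\ge0$, and we work to first order in $h$. We define

$$
s=a'/a,\qquad x(y)=s^2-k/a^2,\qquad b^\mu{}_\nu=\tfrac12\,\partial_yh^\mu{}_\nu .
$$

For the moment $a$ and $h$ are smooth and otherwise arbitrary.

Split the vielbein as $e=\bar e+\nu$, where $\nu$ is the component $e^D=dy$, so that $\nu^2=0$. Write $U=-xe+V$. The background is conformally flat, and on it $V=-2(a''/a-x)\,\nu$. Therefore $V^3$ and $CV^2$ are of second order in $h$. Expanding $\mathcal E_n$ in $V$ and introducing $X=\mathcal R+xe^2=C+eV$, we get to first order

$$
\mathcal E\equiv\sum_n(-1)^{n-1}p_n\mathcal E_n=-P(x)\,e^{D-1}+P'(x)\,e^{D-3}X-\tfrac12P''(x)\,e^{D-5}X^2 .
\tag{7}
$$

This holds for every $D\ge5$, and the right hand side is at most quadratic in the curvature, whatever the order of the theory.

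Away from the wall the background has $X=0$ and $x=x_*$, where $P(x_*)=0$. The linearized equations there are those of Einstein gravity multiplied by

$$
Q=P'(x_*).
$$

The warp factor obeys $a'^2=x_*a^2+k$. It has a kink with $s(0^\mp)=\pm w$, where $w=\sqrt{x_*+k}>0$, and it decreases to zero at a horizon on each side.

We obtain the thin wall as a limit of smooth metrics (6) in which $s$, $b$ and the tangential derivatives stay bounded. Unbounded terms then enter the curvature only through $X\ni-2\nu\,(s'\bar e+b')$. By the Gauss equation the purely tangential part of $X$ is $\rho-2s\,\bar e\,b$. Here $\rho$ is the intrinsic curvature two-form of the slice minus $k\bar e^2/a^2$, and it is continuous across the wall.

The factor $\nu$ annihilates itself and all components of $X$ that are not purely tangential. So no square of a delta function can arise, and only the tangential components of (7) are singular. Up to bounded terms,

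$$
\mathcal E\simeq-2\nu\,(s'\bar e+b')\,\bar e^{\,d-4}\Big(P'(x)\,\bar e^2-P''(x)\,(\rho-2s\,\bar e\,b)\Big).
$$

Since $x'\simeq2ss'$, this is a total derivative to first order in $h$:

$$
\mathcal E\simeq-2\nu\,\partial_y\Big(\bar e^{\,d-1}\!\int_0^s\!P'\big(t^2-\tfrac k{a^2}\big)dt+P'(x)\,\bar e^{\,d-2}b-\bar e^{\,d-3}\rho\!\int_0^s\!P''\big(t^2-\tfrac k{a^2}\big)dt\Big).
\tag{8}
$$

Its integral across the wall is therefore independent of the smoothing. It depends on $Q$ and on two further numbers,

$$
T=\int_0^wP'(t^2-k)\,dt,\qquad \beta=-\int_0^wP''(t^2-k)\,dt .
\tag{9}
$$

Contracted with the $d$-dimensional $\epsilon$ tensor, the three forms in (8) give

$$
(d-1)!\,\delta^\mu_\nu,\qquad (d-2)!\,(\delta^\mu_\nu\,\mathrm{Tr}\,b-b^\mu{}_\nu),\qquad -2(d-3)!\,\delta\hat G^\mu{}_\nu ,
$$

where $\hat G$ is the Einstein tensor of the wall. The overall normalization is fixed by the Einstein case $P=x$. Allowing for a test source $\tau_{\mu\nu}$ on the wall, we find the junction condition

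$$
-2(d-1)\,T\,\delta^\mu_\nu+2Q\,\big(\bar b^\mu{}_\nu-\delta^\mu_\nu\,\mathrm{Tr}\,\bar b\big)+\frac{4\beta}{d-2}\,\delta\hat G^\mu{}_\nu=\tau^\mu{}_\nu ,
\tag{10}
$$

with $\bar b=\frac12\big(b(0^-)-b(0^+)\big)$.

A sourceless wall is thus a solution of

$$
P(x_*)=0,\qquad T=0 .
\tag{11}
$$

For $k=0$ these are the two conditions of [2], now valid in the larger range of $n$. The last term on the left of (10) has the form of an Einstein term on the brane [7], although the action contains none.

We next show that, for $x_*\ge0$, a solution of (11) is stable if and only if

$$
Q>0\qquad\text{and}\qquad\beta\ge0 .
\tag{12}
$$

The first condition is necessary because for $Q<0$ the bulk gravitons are ghosts. We assume $Q>0$ from now on.

Three of the linearized bulk equations are

$$
\delta R_{\rm slice}=2(d-1)\,s\,\mathrm{Tr}\,b,\qquad
\nabla_\mu b^\mu{}_\nu=\nabla_\nu\mathrm{Tr}\,b,\qquad
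\partial_y(a^2\,\mathrm{Tr}\,b)=0 .
\tag{13}
$$

The first of them, inserted in the trace of (10), gives

$$
-\Big(\frac Qw+2\beta\Big)\,\delta\hat R=\tau^\mu{}_\mu .
\tag{14}
$$

If (12) holds, free fluctuations therefore have $\delta\hat R=0$.

In the de Donder gauge on the wall this equation reads $(\Box+2(d-1)k)\,h^\mu{}_\mu=0$. The divergence of the residual gauge parameter obeys the same equation, so the trace can be removed as in Einstein gravity. A $y$-independent change of coordinates thus makes $h$ transverse and traceless at $y=0$. Equations (13) then give $\mathrm{Tr}\,b=0$ and $\nabla_\mu b^\mu{}_\nu=0$ on both sides. Hence every free fluctuation is transverse and traceless for all $y$ in a suitable gauge.

For such fluctuations $\delta\hat G^\mu{}_\nu=-\frac12(\Box-2k)h^\mu{}_\nu$. For a mode with profile $\psi(y)$ and $(\Box-2k)h=m^2h$, the bulk equation and (10) combine into

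$$
-Q\,(a^d\psi')'=m^2\mu(y)\,\psi,\qquad \mu(y)=Q\,a^{d-2}+\frac{4\beta}{d-2}\,\delta(y).
\tag{15}
$$

The linearized equations and their coupling to $\tau$ fix the quadratic action. Each mode is a $d$-dimensional spin two field whose kinetic term is multiplied by $\int\mu\,\psi^2dy$. The massless graviton is $\psi=1$, and the square of its Planck mass is $M^2=\int\mu\,dy$, which is finite.

Away from the wall, the substitution $dz=dy/a$, $\chi=a^{(d-1)/2}\psi$ turns (15) into

$$
-\partial_z^2\chi+\Big(m_c^2+\frac{d^2-1}{4}\,x_*a^2\Big)\chi=m^2\chi,\qquad m_c^2=\frac{(d-1)^2}{4}\,k ,
\tag{16}
$$

with $a\to0$ as $|z|\to\infty$. The continuum starts at $m_c^2$. For $m^2<m_c^2$ the decaying solution is convex wherever it is positive, so it has no zeros. This excludes odd modes below $m_c^2$. Let $\psi$ be the even function that solves the bulk equation and decays in this sense on both sides. Integrating (15) over $y$, we see that it satisfies the junction condition exactly when

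$$
m^2N(m^2)=0,\qquad N(m^2)=\int\mu\,\frac{\psi(y)}{\psi(0)}\,dy .
\tag{17}
$$

For $\beta\ge0$ the weight $\mu$ is positive, the problem (15) is self-adjoint, and $N>0$. The spectrum consists of $m^2=0$ and $m^2\ge m_c^2$, all with positive kinetic terms. On de Sitter space a massive spin two field has no ghost if $m^2>(d-2)k$ [8]. This bound is met, because $(d-1)^2/4>d-2$ for $d\ge4$. The wall is stable.

For $\beta<0$ there are two possibilities. If $M^2\le0$, the massless graviton does not have a positive kinetic term. Suppose instead that $M^2>0$. For $m^2<0$ the bulk equation gives $0<\psi/\psi(0)\le1$, so $N\to M^2$ as $m^2\to0^-$. Equation (16) gives $\chi/\chi(0)\le e^{-|m||z|}$, so $N\to4\beta/(d-2)<0$ as $m^2\to-\infty$. Hence $N$ vanishes at some $m^2<0$, which is a tachyon. This proves (12).

On a flat wall we can also find the complete response to a conserved source. It includes the bending of the wall, which need not be normalizable in the coordinates (6). For momentum $p$ we decompose the metric perturbation on the wall into a transverse traceless part, a term $\phi\,\eta_{\mu\nu}$ and pure gauge.

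Equation (14) fixes $\phi$, since $\delta\hat R=(d-1)p^2\phi$ and $M^2=2(Q/w+2\beta)/(d-2)$ for $k=0$. By (10), the transverse traceless part is the corresponding part of $\tau$ multiplied by $\mathcal G=2/\big(p^2N(-p^2)\big)$. This is twice the Green function of (15) at the wall. When (12) holds, its expansion in eigenmodes gives, up to gauge terms,

$$
h_{\mu\nu}=\frac{2}{M^2p^2}\Big(\tau_{\mu\nu}-\frac{\eta_{\mu\nu}\tau}{d-2}\Big)+\int_0^\infty\frac{d\varrho(m^2)}{p^2+m^2}\Big(\tau_{\mu\nu}-\frac{\eta_{\mu\nu}\tau}{d-1}\Big),
\tag{18}
$$

with a positive measure $d\varrho$. The first term is $d$-dimensional Einstein gravity and the second is the exchange of massive gravitons. There is no additional scalar pole.

Let us now solve (11) and (12). We put $u=w^2=x_*+k$ and write

$$
T=w\,q(u),\qquad q(u)=\int_0^1P'\big(x_*-u(1-t^2)\big)\,dt,\qquad q(0)=Q.
$$

Differentiating (9) at fixed $x_*$ gives $dT/dk=Q/(2w)+\beta$. A stable sourceless wall is therefore a number $u>0$, with $u\ge x_*$, such that

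$$
q(u)=0,\qquad 2u\,q'(u)\ge q(0)>0 .
\tag{19}
$$

The polynomial $q$ starts out positive and must cross zero upwards, so its degree is at least two. Thus $P$ must be at least cubic. This excludes every Gauss–Bonnet theory, since its only vacuum with $Q>0$ is $x_*=0$.

Take $P=x+p_2x^2+p_3x^3$, which is allowed for $D=5$ and for $D\ge7$. With all derivatives evaluated at $x_*$,

$$
q(u)=P'-\tfrac23P''u+\tfrac4{15}P'''u^2 .
$$

Condition (19) requires two positive zeros $u_1<u_2$ and selects $u=u_2$. Since $2u_2q'(u_2)=2Q\,(u_2/u_1-1)$, the inequality in (19) becomes $u_2\ge\frac32u_1$. Using $(u_1+u_2)^2/(u_1u_2)=5P''^2/(3P'P''')$, we can restate these requirements as

$$
P',\,P'',\,P'''>0,\qquad 2P''^2\ge5P'P''',
\tag{20}
$$

and the wall has

$$
u_2=\frac{5}{4P'''}\Big(P''+\sqrt{P''^2-\tfrac{12}5P'P'''}\Big).
\tag{21}
$$

It remains to go through the vacua. We have $P(0)=0$ and $P'(0)=1$. So a vacuum with $Q>0$ is either $x_*=0$, or the farther of two simple zeros of $P$ lying on the same side of the origin.

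For $x_*=0$, conditions (20) read $p_2>0$ and $0<15p_3\le4p_2^2$.

For $x_*<0$ we have $P'(x)>0$ for all $x\le x_*$. Then $T>0$ and there is no wall.

For $x_*=\sigma^2>0$, let $r>1$ be the ratio of the two positive zeros. Then $p_2=-(1+r)/\sigma^2$, $p_3=r/\sigma^4$ and

$$
P'=r-1,\qquad P''=\frac{4r-2}{\sigma^2},\qquad P'''=\frac{6r}{\sigma^4},\qquad 2P''^2-5P'P'''=\frac{2r^2-2r+8}{\sigma^4}>0 .
$$

Thus (20) holds automatically, and only $k\ge0$ has to be imposed. The minimum of $q$ lies at $u=5(2r-1)\sigma^2/(12r)<\sigma^2$, and $q(\sigma^2)=(5-r)/15$. Hence $u_2\ge\sigma^2$ exactly when $r\ge5$, that is, when $p_3/p_2^2=r/(1+r)^2\le5/36$.

We arrive at the main result. *For $D=5$ and for every $D\ge7$, the cubic theory has a stable sourceless wall with $k\ge0$ if and only if*

$$
p_2<0,\quad 0<\frac{p_3}{p_2^2}\le\frac5{36}
\qquad\text{or}\qquad
p_2>0,\quad 0<\frac{p_3}{p_2^2}\le\frac4{15}.
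\tag{22}
$$

*The wall is then unique. The bulk is anti-de Sitter in the first case and Minkowski in the second. The wall is flat when $p_2<0$ and $36p_3=5p_2^2$, and de Sitter otherwise.*

By (21), the curvature of the wall in the two cases is

$$
\frac{k}{\sigma^2}=\frac5{12r}\Big(2r-1+\sqrt{1+\tfrac25r(r-1)}\Big)-1,
\qquad
k=\frac5{12p_3}\Big(p_2+\sqrt{p_2^2-\tfrac{18}5p_3}\Big).
$$

The flat wall in five dimensions corresponds to $r=5$:

$$
2\mathcal L=R+\frac3{\sigma^2}\,I^{(2)}-\frac{15}{2\sigma^4}\,Z,\qquad
ds^2=e^{-2\sigma|y|}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2 .
\tag{23}
$$

It has $Q=4$, $\beta=2/\sigma$ and $M^2=8/\sigma$, so the four-dimensional Newton constant is $G_4=\sigma G_5/8$. The decaying solution of (15) is $\psi\propto a^{-2}K_2(p/\sigma a)$, which gives

$$
\mathcal G(p)=\Big(4p\,\frac{K_1(p/\sigma)}{K_2(p/\sigma)}+\frac{2p^2}{\sigma}\Big)^{-1}
=\frac{\sigma}{4p^2}\Big(1-\frac{p^2}{4\sigma^2}\ln\frac p\sigma+\dots\Big).
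$$

By (18), the potential of a mass $m_0$ at a distance $\ell\gg1/\sigma$ is

$$
-\frac{G_4m_0}{\ell}\Big(1+\frac1{3\sigma^2\ell^2}+\dots\Big).
\tag{24}
$$

The correction is half of that on the ordinary Randall–Sundrum brane [9].

For $D=6$ the cubic term is missing from (4), but the quartic one is present. Consider more generally $P=x+p_2x^2+p_nx^n$ with $n\ge3$, and choose $p_2$ so that $P(\sigma^2)=0$. At $k=0$,

$$
T=\frac\sigma3\Big(1-\frac{n-2}{2n-1}\,p_n\sigma^{2n-2}\Big).
$$

A flat sourceless wall therefore exists for $p_n\sigma^{2n-2}=(2n-1)/(n-2)$, and it has

$$
Q=2(n-1),\qquad \beta=\frac{(n-1)(9-2n)}{(2n-3)\,\sigma}.
\tag{25}
$$

For $n=4$ both numbers are positive, which gives a stable flat wall in $D=6$. Moreover $dT/dk>0$ there. By the implicit function theorem, a small increase of $p_4$ moves the zero of $T$ to $k>0$. The resulting de Sitter wall stays stable under all small changes of the couplings. This completes the proof of existence for every $D\ge5$.

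For $n=5$, on the other hand, (25) gives $Q=8$ and $\beta=-4/(7\sigma)$, so $M^2>0$. This wall satisfies all the conditions of [4], of which the one for stability is $Q>0$, and yet it carries a tachyon.

Let us state the limits of these results. An exactly flat wall still requires one relation among the couplings, so the cosmological constant problem is not solved. What needs no tuning is the existence of a stable wall that localizes gravity. The curvature of our solutions is set by the higher order terms, and we treat (4) as an exact classical action.

For $D=5,6$ the terms $O(C^2)$ in (3) contain higher derivatives and can produce powers of the delta function. They start at second order in the fluctuations, and we make no claim at that order. For $D\ge7$ one can use the cubic Euler density itself, whose junction conditions are well defined to all orders [10]. Since $T=0$ forces $P'$ to change sign inside any smoothed wall, stability of the thin wall does not imply that a stable thick one exists. We have not considered tunnelling or the splitting of one wall into several.

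Several of our ingredients have appeared before. The equations for conformally flat metrics and their correction linear in $C$ were derived for the Euler densities in [2,4]. The continuation of these densities to lower dimensions goes back to Oliva and Ray [5], whose construction is $\mathbf J^{(3)}$ in $D=5$, and was developed further in [11,12]. It was noted in [6] that the four-derivative terms in the fluctuation equations of the cubic theory are proportional to the background Weyl tensor.

A second order equation for tensor modes on five-dimensional warped backgrounds in cubic gravity was found in [13], where the bulk cosmological constant was kept and the cubic term was treated as a small correction. Junction conditions for spherical shells in quasi-topological gravity were derived in [14], also from the total derivative form of the singular terms. Equation (10) is of first order in the fluctuations but assumes no symmetry for them.

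Vacuum shells in Gauss–Bonnet and Lovelock gravity were studied in [15]. The solitonic brane proposed in [16] needs a bulk cosmological constant and a vacuum with $Q=0$. The tachyon caused by a negative kinetic term on the wall, and the argument for the mass gap on a de Sitter brane, are known for Gauss–Bonnet gravity [17]. To our knowledge, the stable sourceless wall in five dimensions and the classification (22) are new.

In conclusion, a thin wall with no cosmological constant, no tension and no matter can localize four-dimensional gravity in a five-dimensional space-time, with no ghost or tachyon in its linear spectrum. Its stability is decided by the two signs in (12). Such walls exist in every dimension from five upwards, and the de Sitter ones occupy an open set of couplings. Cubic order is the lowest at which they occur, and at that order the region (22) is exact.
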